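\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ra}{\rightarrow}
\newcommand{\e}{\varepsilon}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\aj}{aj_{\text{\'et}}}

\newtheorem{thm}{Theorem}
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\begin{document}
\title{On the zero locus of normal functions in the presence of a fixed part}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Charles proved that a component of the zero locus of a normal function is defined over a finite extension of the base field, and that the \'etale Abel-Jacobi map vanishes on it, when the cohomology has no fixed part along that component. We extend these results to nonzero fixed parts of Hodge level one, under conditions which we verify in several cases. For Calabi-Yau threefolds varying in moduli, we obtain all the conclusions for every component of positive dimension.
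\end{abstract}

\section{Introduction}

Let $k\subset\C$ be a field finitely generated over $\Q$. Let $\pi:X\ra S$ be a smooth projective morphism of relative dimension $n$, where $S$ is smooth, quasi-projective and geometrically connected over $k$. Let $Z$ be a flat family of cycles of codimension $i$, homologous to zero in the fibers. It defines a normal function $\nu_Z$ on $S(\C)$, whose zero locus is algebraic by \cite{BP} and \cite{Sc1}. At a point $s$ with values in a finitely generated field $K$, it also has an \'etale Abel-Jacobi invariant
$$\aj(Z_s)\in H^1(G_K,H^{2i-1}(X_{\overline s},\hat\Z(i))).$$
The following is expected, see \cite{Ch} and \cite{KP}.

\begin{conj}\label{conj}
The zero locus of $\nu_Z$ is defined over $k$, and it is the set of points where $\aj(Z_s)$ vanishes.
\end{conj}

Put $V=R^{2i-1}\pi_*\Q(i)$, and let $T$ be an irreducible component of the zero locus. Assuming that the \emph{fixed part} $H^0(T,V)$ is zero, Charles shows in \cite{Ch} that $T$ is defined over a finite extension of $k$, that its conjugates are components too, and that $\aj$ vanishes on $T$. For Calabi-Yau threefolds, this applies when $\dim T>0$ and the general intermediate Jacobian over $T$ has no abelian factor.

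Several other cases are known. A component containing a $\overline k$-point is defined over $\overline k$ \cite{Sa2}. Klingler, Otwinowska and Urbanik \cite{KOU} give a monodromy criterion for the Hodge loci of pure variations. Kerr and Tayou \cite{KT} treat those positive-dimensional components of the torsion locus of the Ceresa normal function whose Mumford-Tate group is maximal. When the cycles $Z_s$ are algebraically trivial, the zero locus is defined over $\overline k$ by \cite{KP}, and over $k$ by Achter, Casalaina-Martin and Vial \cite{ACV}. The preprint \cite{Bo} announces that \'etale vanishing implies complex vanishing; we do not use it.

A nonzero fixed part is an obstacle because monodromy does not distinguish a normal function from its translates by constants. In this paper we recover the constant from the monodromy of a biextension.

\bigskip

We now state our results. If $Z'$ is a family of homologically trivial cycles of codimension $n+1-i$ over a curve $T'$, the Hodge class $[\nu_{Z'}]$ of its normal function lies in $H^1(T',V^\vee(1))$.

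\begin{df}
Let $T\subset S_\C$ be an irreducible subvariety. A section $v\in H^0(T,V)$ is \emph{detected by cycles} if there are a smooth connected complex curve $T'$, a morphism $T'\ra T$, possibly constant, and a family $Z'$ as above in $X\times_ST'$, such that $\langle v,[\nu_{Z'}]\rangle\in H^1(T',\Q(1))$ is nonzero.
\end{df}

\begin{thm}\label{crit}
Let $T\subset S_\C$ be an irreducible closed subvariety, defined over a finitely generated extension $K$ of $k$. Assume that every nonzero element of $H^0(T,V)$ is detected by cycles. The following are equivalent:
\begin{itemize}
\item[(a)] $\nu_Z$ vanishes on $T$;
\item[(b)] $\aj(Z_t)=0$ at every closed point $t$ of $T_K$;
\item[(c)] $\aj(Z_t)=0$ at every point $t$ of $T_K$ with values in a finitely generated field;
\item[(d)] $\nu_Z$ vanishes on $\sigma(T)$ for every $\sigma\in\Aut(\C/k)$.
\end{itemize}
If $T$ is a component of the zero locus, then it is defined over a finite extension of $k$, and each $\sigma(T)$ is a component. Moreover, for $t\in T(\C)$, $\sigma$ identifies the completions at $t$ and $\sigma(t)$ of the possibly nonreduced zero locus.
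\end{thm}

Theorems 2 and 3 of \cite{Ch} are the case $H^0(T,V)=0$. For Calabi-Yau threefolds, we prove that the new hypothesis is automatic. The condition on abelian factors in \cite{Ch} can therefore be dropped.

\begin{thm}\label{CY}
Assume that the fibers of $\pi$ are threefolds with trivial canonical bundle, and that $i=2$. Then theorem \ref{crit} applies to every irreducible $T$ along which the Kodaira-Spencer map is not identically zero.

In particular, suppose that $\pi$ is isotrivial over no curve of $S_\C$. Then the union of the positive-dimensional components of the zero locus of $\nu_Z$ is defined over $k$. An irreducible subvariety of positive dimension lies in this union if and only if $\aj(Z_t)$ vanishes at all of its points.
\end{thm}

Abelian threefolds are allowed. Applied to multiples of the Ceresa cycle in genus $3$, the theorem thus removes the hypothesis on the Mumford-Tate group from the rationality statement of \cite{KT}.

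For the field of definition alone, no auxiliary cycle is needed. We say that a Hodge structure of weight $-1$ has \emph{level one} if its only types are $(-1,0)$ and $(0,-1)$. Let $\psi$ be the polarization of $V$ given by a relatively ample class and the Lefschetz decomposition. We call $\psi$ \emph{algebraic on $X_t$} if the map $V_t\ra V_t^\vee(1)$ it defines is induced by an algebraic correspondence. This always holds for $i=1$, $2$ or $n$. It holds for all $i$ if $X_t$ satisfies the Lefschetz standard conjecture, as abelian varieties and complete intersections do.

\begin{thm}\label{one}
Let $T$ be an irreducible component of the zero locus of $\nu_Z$, with its reduced structure. Assume that $H^0(T,V)/H^0(S_\C,V)$ has level one, and that $\psi$ is algebraic on the fibers over $T$. Then $T$ is defined over a finite extension of $k$.
\end{thm}

Here $T$ may be a point. For instance, if $i=2$ and $h^{3,0}(X_s)=0$, the whole zero locus is defined over a finite extension of $k$. This uses neither algebraic triviality of the cycles nor the generalized Hodge conjecture.

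\paragraph{Remark.} We do not prove conjecture \ref{conj} in general. The hypothesis of theorem \ref{crit} forces the fixed part to have level one, and the converse would follow from the Hodge conjecture. Fixed parts of higher level remain out of reach, except for the one allowed in theorem \ref{one}. In particular, we say nothing about isolated zeros for quintic threefolds.

\bigskip

The use of monodromy to prove arithmetic properties of intermediate Jacobians goes back to Deligne \cite{D2}, and we rely on Andr\'e's normality argument \cite{An}. The biextensions are those of Bloch, Beilinson and Hain \cite{Ha}. Producing cycles on Calabi-Yau threefolds from Noether-Lefschetz loci is an idea of Voisin \cite{Vo}. We replace her infinitesimal computations by the Ax-Schanuel theorem, in the spirit of \cite{ES} and \cite{KU}.

Integral cohomology is taken modulo torsion. To \emph{enlarge $k$} means to replace it by a finitely generated extension inside $\C$.

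\section{Preliminary results on Abel-Jacobi maps}

\subsection{Systems of realizations}

We use the systems of realizations of \cite[\S1]{D4}, \cite{Ja} and \cite{Sa1}. A \emph{system} on $S$ consists of lisse $\Q_l$-sheaves for all $l$, a filtered vector bundle with regular integrable connection, and, for each embedding $k\ra\C$, an admissible variation of mixed Hodge structures admitting a flat lattice. These come with weight filtrations and comparison isomorphisms. Systems form an abelian tensor category on which each realization is exact and faithful. The cohomology of a family of varieties, or of pairs, is a system over a dense open subset of the base. Vectors of a system are understood in the Betti realization for the given embedding of $k$.

The systems on $\mathrm{Spec}\,k$ form a Tannakian category $R(k)$. A vector of an object of $R(k)$ is \emph{absolute} if it is the image of $1$ under a morphism from the unit object $\Q$. Equivalently, it is fixed by the Tannaka group. That group contains the Mumford-Tate group.

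By the theorem of the fixed part \cite{SZ}, \cite{Sa1}, the global sections over $S_\C$ of a system $N$ form an object $H^0(S,N)$ of $R(k)$, which is a constant subsystem of $N$. Applying this to internal Hom's gives Deligne's Principle B:
\begin{quote}
(B) For $s\in S(k)$, a morphism $N_s\ra N'_s$ in $R(k)$ which commutes with monodromy extends to a morphism of systems $N\ra N'$.
\end{quote}

\begin{lem}[cf. \cite{An}]\label{normal}
Let $H\subset GL(N_s)$ be the Zariski closure of the monodromy group of $N$ on $S_\C$, and let $G$ be the Tannaka group of $N_s$. Then $G$ normalizes $H$.
\end{lem}

\begin{proof}
By Chevalley's theorem, $H$ is the stabilizer of a rational line in some tensor construction on $N_s$. Monodromy preserves a lattice, so it acts on this line by $\pm1$. Passing to the tensor square, $H$ is the stabilizer of a vector $w$. The monodromy invariants form a subobject, so they are stable under $G$. For $g\in G$, the group $H$ therefore fixes $g^{-1}w$, and $gHg^{-1}\subset H$.
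\end{proof}

\subsection{The extension attached to a cycle}

The cohomology of the complement of the support of $Z$ gives an extension of systems
$$0\ra V\ra L\stackrel{\e}{\ra}\Q\ra0,\qquad L=L(Z),$$
with a natural lattice $L_\Z$; see \cite[\S9]{Ja} and \cite[\S2]{Ch}. The class of the extension of local systems is $[\nu_Z]$. Over a dense open subset of $S$, the construction is additive and compatible with correspondences, by functoriality of cohomology with supports. It is invariant under rational equivalence, because a system on $\mathbb P^1$ is constant.

Let $x\in S(\C)$. A \emph{Hodge splitting} of $L_x$ is a rational vector $e\in F^0L_x$ with $\e(e)=1$. An \emph{$l$-adic splitting} is a vector of $L_x\otimes\Q_l$ above $1$ which is fixed by $\Aut(\C/K)$ for some finitely generated field $K$ over which $x$ is defined. Since $V$ is pure of weight $-1$, both are unique when they exist. By uniqueness, an $l$-adic splitting is fixed by $\Aut(\C/K)$ for \emph{every} such $K$; compare \cite[\S2.1]{Ch}.

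We have $\nu_Z(x)=0$ if and only if the Hodge splitting exists and lies in $L_\Z$. We have $\aj(Z_x)=0$ if and only if, for each $l$, the $l$-adic splitting exists and lies in $L_\Z\otimes\Z_l$.

The comparison between realizations is classical in two cases.

\begin{lem}\label{classical}
\mbox{}
\begin{itemize}
\item[(i)] Let $U$ be a smooth geometrically connected variety. After enlarging $k$, the classes of the units of $U_\C$ in $H^1(U,\Q(1))$ are absolute. They span the Hodge classes over $\Q$, and the Galois invariant $l$-adic classes over $\Q_l$.
\item[(ii)] Let $P$ be a point of an abelian variety. A Hodge splitting of $L([P]-[0])$ is absolute.
\end{itemize}
\end{lem}

\begin{proof}
(i) The group of units modulo constants is finitely generated, so we may assume that it is defined over $k$, as are the boundary components of a good compactification $\overline U$. The class of a unit is pulled back from $\mathbb G_m$, hence absolute. A Hodge class or a Galois invariant class is determined by its residue, which is a homologically trivial divisor supported at infinity. The obstruction to lifting such a divisor is its class in $\mathrm{Pic}^0(\overline U_\C)\otimes\Q$ in the first case. In the second case it is the Kummer image of its class in $\mathrm{Pic}^0(\overline U)(k)\otimes\Q_l$, and the Kummer map is injective by the Lang-N\'eron theorem. So in both cases the residue is a combination of principal divisors.

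(ii) By Abel's theorem, $mP=0$ for some $m>0$. Multiplication by $m$ kills the cycle $[P]-[0]$ and acts by $m$ on $H_1$. Thus the extension splits as a system.
\end{proof}

\subsection{Biextensions}

Let $Z'$ be a second family of homologically trivial cycles over $S$, of codimension $n+1-i$. Then $L(Z')$ is an extension of $\Q$ by $V^\vee(1)$.

\begin{lem}[cf. \cite{Ha}]\label{biext}
Over a dense open subset $U$ of $S$, there is an extension of systems
$$0\ra\Q(1)\ra B\ra L\ra0$$
with the following property. If $B_{-1}$ is the preimage of $V$, there is a pairing of systems $\beta:B_{-1}\otimes L(Z')\ra\Q(1)$ such that
$$\beta(a,y)=\e(y)a\ \text{ for }a\in\Q(1),\qquad \beta(x,v')=\langle\overline x,v'\rangle\ \text{ for }v'\in V^\vee(1).$$
Here $\overline x$ denotes the image of $x$ in $V$.
\end{lem}

\begin{proof}
By the moving lemma, we may assume that the supports $|Z|$ and $|Z'|$ are disjoint over $U$. Consider the fiberwise cohomology
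$$H^{2i-1}(X\setminus|Z|,\,|Z'|)(i).$$
Take the subobject of classes whose residue is a multiple of $Z$, and push it out along $\int_{Z'}:H^{2i-2}(|Z'|)(i)\ra\Q(1)$. This is $B$. Poincar\'e duality between $H^{2i-1}(X,|Z'|)$ and $H^{2n-2i+1}(X\setminus|Z'|)$ gives $\beta$. The two formulas hold up to signs, which we absorb in $\beta$ and in the embedding of $\Q(1)$.
\end{proof}

Let $v\in V$ be monodromy invariant, let $\tilde v\in B_{-1}$ be a lift, and let $e'\in L(Z')$ lie above $1$. For $\gamma\in\pi_1(U_\C)$ we get
\begin{equation}\label{mono}
\gamma\tilde v-\tilde v=\beta(\gamma\tilde v-\tilde v,e')=\langle v,\gamma^{-1}e'-e'\rangle=-\langle v,\gamma e'-e'\rangle.
\end{equation}
So the obstruction to lifting $v$ to an invariant vector of $B$ is $-\langle v,[\nu_{Z'}]\rangle$.

\section{Proof of the theorems}

\subsection{Fixed parts detected by cycles}\label{sec:crit}

Let $T\subset S_\C$ be irreducible and closed, and let $\tilde T\ra T$ be a resolution of singularities. The space $C=H^0(T,L)$ consists of the sections over $\tilde T$ which take equal values at points having the same image in $T$. Finitely many pairs of points suffice to express this. Over a large enough finitely generated field $K$, the space $C$ is therefore a subobject of $H^0(\tilde T,L)$ in $R(K)$. Evaluation at any point $x$ of $T$ is an injective morphism $C\ra L_x$, after enlarging $K$ further. By (B), $C$ is then a constant subsystem of $L$ over any smooth variety mapping to $T$. The kernel of $\e$ on $C$ is $H^0(T,V)$.

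\begin{proof}[Proof of theorem \ref{crit}]
Choose finitely many pairs $(T_j,Z_j)$ which together detect all nonzero elements of $H^0(T,V)$. Enlarge $K$ so that they are defined over it. Lemma \ref{biext} gives biextensions $B_j$ over open subsets $U_j\subset T_j$. The preimage of $C$ in $B_j$ is an extension of a constant system by $\Q(1)$. Its connecting homomorphism is a morphism in $R(K)$,
$$\varphi_j:C\ra H^1(U_j,\Q(1)).$$
By (\ref{mono}), it sends $v\in H^0(T,V)$ to $-\langle v,[\nu_{Z_j}]\rangle$. Since $H^1(T_j)$ injects into $H^1(U_j)$, the morphism
$$(\e,(\varphi_j)_j):C\ra\Q\oplus\bigoplus_jH^1(U_j,\Q(1))$$
is injective. Let $C^\flat\subset C$ be the subobject on which every $\varphi_j$ takes values in the span of the units. It embeds in a sum of unit objects, so all its vectors are absolute. By lemma \ref{classical}(i), $C^\flat$ contains all Hodge classes of $C$, and $C^\flat\otimes\Q_l$ contains all Galois invariant $l$-adic classes.

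We claim that either of (a) and (b) gives a vector $e\in C^\flat$ with $\e(e)=1$.

Assume (a). As $V$ has weight $-1$, each $F^0L_x$ contains a unique real vector above $1$, and it depends continuously on $x$. On $T$ this vector is integral, hence flat. It defines a Hodge class of $C$, which lies in $C^\flat$.

Assume (b), and fix $l$. We use Terasoma's lemma over the original field $K$, as in \cite{Ch}; see \cite[\S10.6]{Se}. It gives a closed point of the smooth locus of $T_K$ at which the Galois group has the same image in $GL(L\otimes\Q_l)$ as at the generic point. So $L$ has an $l$-adic splitting at the generic point. This splitting is a Galois invariant section over $\tilde T$. Its values at two points above $x\in T$ are $l$-adic splittings of $L_x$, so they agree. It therefore lies in $C\otimes\Q_l$, hence in $C^\flat\otimes\Q_l$. Thus $\e$ is nonzero on $C^\flat$, which proves the claim.

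At each $x\in T(\C)$, the absolute vector $e$ is both the Hodge splitting and the $l$-adic splitting for every $l$. Under (a) it is integral. Under (b) it is $l$-integral for every $l$ at a closed point, hence again integral. This proves (a) and (c) in both cases. For $\sigma\in\Aut(\C/k)$, the realization of $e$ for the embedding $\sigma$ is a Hodge splitting of $L_{\sigma(x)}$. It has the same $l$-adic components as $e$, so it is integral. This proves (d). The implications (c)$\Rightarrow$(b) and (d)$\Rightarrow$(a) are trivial.

Near $x\in T(\C)$, the zero locus is defined by the vanishing in $L/F^0L$ of the flat section through $e$. The Taylor series of this section is the formal horizontal section of the Gauss-Manin connection whose initial value is the de Rham component of $e$. The connection and the Hodge filtration are defined over $k$. As $e$ is absolute, $\sigma$ carries its de Rham component to that of the Hodge splitting at $\sigma(x)$. So $\sigma$ identifies the completions of the zero locus at $x$ and $\sigma(x)$.

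If $T$ is a component, it follows by comparing local dimensions that $\sigma(T)$ is a component. There are finitely many components, so $T$ is defined over a finite extension of $k$.
\end{proof}

\subsection{Application to Calabi-Yau threefolds}

To prove theorem \ref{CY}, choose a curve mapping to $T$ along which the Kodaira-Spencer map is nonzero. The first assertion then follows from the next proposition, and the others follow from theorem \ref{crit}.

\begin{prop}\label{detect}
Let $X\ra T$ be a smooth projective family of threefolds with trivial canonical bundle over a smooth connected complex curve. Assume that the Kodaira-Spencer class is nonzero at some point $t_0$. Then every nonzero element of $H^0(T,V)$ is detected by cycles.
\end{prop}

Let $h$ be the class of a relatively ample line bundle $\mathcal L$. The elements of $H^0(T,V)$ that are not detected form a Hodge substructure $I$, because the maps $v\mapsto\langle v,[\nu_{Z'}]\rangle$ are morphisms of mixed Hodge structures. The cycles $D\cdot h$, with $D$ running through a curve generating $\mathrm{Pic}^0(X_{t_0})$, detect every $v$ with $hv\neq0$. So $I$ is contained in the primitive part $V_{prim}$. We assume that $I\neq0$ and derive a contradiction.

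Fix a large integer $m$ and put $M=\mathcal L^m$. Let $\U$ be the variety of pairs $u=(t,Y)$, where $Y\in|M_t|$ is smooth. We have exact sequences
$$0\ra V_{prim,t}\ra H^3(X_t\setminus Y,\Q(2))\ra H^2(Y,\Q(1))_{van}\ra0.$$
Pushing out by the orthogonal projection onto $I$, we get an extension of admissible variations on $\U$,
$$0\ra I\ra E\ra N\ra0,\qquad N_u=H^2(Y,\Q(1))_{van}.$$
Residues identify the $(2,0)$-part of the vanishing cohomology with the quotient $H^0(K_{X_t}\otimes M_t)/H^0(K_{X_t})$. Since $K_{X_t}$ is trivial, setting $r=h^0(M_t)-1$ gives
\begin{equation}\label{count}
\dim\U=r+1,\qquad \mathrm{rk}\,N/F^0N=r,\qquad \mathrm{rk}\,E/F^0E\geq r+1.
\end{equation}

The first lemma follows the method of Green \cite{Gr}.

\begin{lem}\label{torelli}
For $m$ large, the period map of $N$ is an immersion at all points of $\U$ above $t_0$.
\end{lem}

\begin{proof}
In this proof we write $X$ and $M$ for the fibers at $t_0$. Let $\Sigma$ be the sheaf of differential operators of order at most one on $M$. It has rank $4$ and trivial determinant, and its isomorphism class does not depend on $m$. Applying the operators to an equation of $Y$ gives a surjection $\Sigma\ra M$, with kernel $\Theta=T_X(-\log Y)$. Its Koszul complex is an exact sequence
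$$0\ra M^{-3}\ra\Lambda^3\Sigma\otimes M^{-2}\ra\Lambda^2\Sigma\otimes M^{-1}\ra\Theta\ra0.$$
Choose $m$ so large that
$$H^1(\Lambda^2\Sigma\otimes M^{-1})=H^2(\Lambda^3\Sigma\otimes M^{-2})=H^1(T_X\otimes M)=0,$$
and that $\mathrm{Sym}^3H^0(M)\ra H^0(M^3)$ is onto. Then the connecting map
$$\delta:H^1(\Theta)\ra H^3(M^{-3})=H^0(M^3)^\vee$$
is injective.

Let $\xi\in H^1(\Theta)$ be the Kodaira-Spencer class of a tangent vector killed by the differential of the period map. For every $\kappa\in H^0(M)$, the image of $\xi\kappa$ in $H^1(T_Y\otimes K_Y)$ is zero. By the exact sequence
$$0\ra T_X\ra\Theta\otimes M\ra T_Y\otimes K_Y\ra0,$$
the class $\xi\kappa$ comes from $H^1(T_X)$. For any $\kappa'\in H^0(M)$, the class $\xi\kappa\kappa'$ then comes from $H^1(T_X\otimes M)=0$. Connecting maps commute with multiplication by sections, so $\delta(\xi)$ kills all products of three sections. Hence $\xi=0$.

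The Kodaira-Spencer class at $t_0$ is nonzero, so the tangent vector is tangent to $|M|$. Finally, the group of polarized automorphisms of $X$ is finite, so $H^0(\Sigma)=\C$. Thus the tangent space to $|M|$ injects into $H^1(\Theta)$, and the tangent vector is zero.
\end{proof}

\begin{lem}\label{big}
The connected algebraic monodromy group $H$ of $E$ is an extension of $SO(N)$ by $\Hom(N,I)$. If $u\in\U$ is very general, every irreducible subvariety of positive dimension through $u$ has connected algebraic monodromy group $H$.
\end{lem}

\begin{proof}
By \cite[4.4]{D3}, the monodromy of $N$ over the fiber at $t_0$ is finite or Zariski dense in $O(N)$. Lemma \ref{torelli} excludes the first case. The kernel of $H\ra SO(N)$ is a submodule of $\Hom(N,I)$, so it equals $\Hom(N,I')$ for a subspace $I'\subset I$. The local system $E/I'$ has reductive monodromy, so it is a split extension of $N$.

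For a loop $\gamma$ in the fiber at $t_0$ and a class $\alpha\in N$ fixed by $\gamma$, let $\tilde\alpha\in H^3(X_{t_0}\setminus Y)$ be a lift. Then $\gamma\tilde\alpha-\tilde\alpha$ is the class of the tube swept out by $\alpha$. Schnell's theorem \cite{Sc2} states that these tube classes span the primitive cohomology whenever $N\neq0$. Their projections to $I$ lie in $I'$, so $I'=I$.

Now take $u$ Hodge generic for $E$, and such that the period map of $N$ is an immersion at $u$. Let $H'$ be the connected monodromy group of a subvariety of positive dimension through $u$. By \cite{An}, $H'$ is normal in the generic Mumford-Tate group, which contains $H$. Its image in $SO(N)$ is nontrivial, because the period map is not constant on the subvariety. As $N$ has large rank, $SO(N)$ is almost simple, so this image is all of $SO(N)$. Taking commutators shows that $H'$ contains $\Hom(N,I)$.
\end{proof}

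We use the Ax-Schanuel theorem for admissible integral variations of mixed Hodge structures \cite{GK}, \cite{Chiu} in the following form. Let $\check D$ be the $H(\C)$-orbit of the Hodge filtration at $u$, and let $\Phi$ be the local period map, with values in $\check D$. Let $W\subset\check D$ be an irreducible algebraic subvariety and $\Lambda$ a component of $\Phi^{-1}(W)$. If $\mathrm{codim}_\U\Lambda<\mathrm{codim}_{\check D}W$, then $\Lambda$ lies in a proper weakly special subvariety. In particular, the Zariski closure of $\Lambda$ then has connected monodromy group smaller than $H$.

\begin{proof}[Proof of proposition \ref{detect}]
Take $u$ as in lemma \ref{big}. By lemma \ref{torelli} and Griffiths transversality, $N_u$ contains a nonzero real class $\lambda$ of type $(0,0)$. It is not isotropic for the intersection form $q$. Choose a lift $x\in F^0E_u$.

By lemma \ref{big}, the $H(\C)$-orbit of $x$ is the hypersurface of vectors $y\in E_{u,\C}$ whose image $\overline y\in N_{u,\C}$ satisfies $q(\overline y)=q(\lambda)$. This hypersurface meets $F^0E_u$ in a hypersurface of $F^0E_u$. So the condition $x\in F^0$ defines a subvariety of $\check D$ of pure codimension $\mathrm{rk}\,E/F^0E$.

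By lemma \ref{big} and the Ax-Schanuel theorem, a component of positive dimension through $u$ of the locus where $x$ stays in $F^0E$ must have codimension at least $\mathrm{rk}\,E/F^0E$. By (\ref{count}) there is no such component, so $u$ is isolated in that locus. The same argument applies to $N$. It shows that the locus where $\lambda$ stays in $F^0N$ has dimension at most one at $u$. That locus is defined by $r$ equations, so its dimension is exactly one.

Near $u$, parallel transport gives holomorphic maps from the total spaces of the Hodge bundles,
$$p_E:F^0E\ra E_{u,\C},\qquad p_N:F^0N\ra N_{u,\C}.$$
By semicontinuity, $p_E$ has discrete fibers on a neighborhood $\Omega$ of $(u,x)$. The image of $\Omega$ in $F^0N$ is a neighborhood of $(u,\lambda)$. The source of $p_N$ has dimension $\mathrm{rk}\,N+1$, and the fiber through $(u,\lambda)$ has dimension one. So $p_N$ is open near that point. Since $\lambda$ is real, we can find $(u',x')\in\Omega$ such that the image $\lambda'$ of $x'$ in $N$ is rational and nonzero, and stays Hodge along a germ of curve through $u'$.

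By \cite{CDK}, this germ comes from an algebraic curve $T'\ra\U$, which we take to be normal, carrying $\lambda'$ as a flat Hodge class. Let $E'$ be the preimage of $\Q\lambda'$ in $E|_{T'}$. It is an extension of $\Q$ by $I$. If it split as a local system, it would be a constant variation by the theorem of the fixed part. Then $x'$ would stay in $F^0$ along $T'$, contradicting the choice of $\Omega$. So the class of $E'$ in $H^1(T',I)$ is nonzero.

Replace $T'$ by a finite cover of an open subset; the class remains nonzero. By the Lefschetz theorem on $(1,1)$-classes, we may assume that a multiple of $\lambda'$ is the class of a relative divisor $Z'$ on the family of surfaces. As $\lambda'$ is a vanishing class, a multiple of $Z'$ is a family of homologically trivial $1$-cycles in the threefolds. Up to a nonzero scalar, $E'$ is the pushout of $L(Z')$ by the projection $V\ra I$. Thus $Z'$ detects some element of $I$, which is a contradiction.
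\end{proof}

\subsection{Proof of theorem \ref{one}}

We first justify the cases in which $\psi$ is algebraic. For $i=1$, it is given by $h^{n-1}$. For $i=n$, it is a Hodge class in $H^1\otimes H^1$, hence a divisor class on $X_t\times X_t$. For $i=2$ and $n\geq3$, it is obtained from $h^{n-3}$ and the projector of $H^3$ onto $hH^1$. This projector is $h\circ(h^{n-1})^{-1}\circ h^{n-2}$, and $(h^{n-1})^{-1}:H^{2n-1}\ra H^1$ is again given by a divisor class. For the Lefschetz standard conjecture, see \cite{Kl}.

Let $s\in S(k)$, and consider the Zariski closure of the monodromy group of $L$ on $S_\C$. Its elements acting trivially on $V_s$ have the form $x\mapsto x+\e(x)v$. The vectors $v$ which occur form a subspace $V'\subset V_s$, which we call the \emph{carrier} of $L$. The local system $V$ is semisimple \cite[4.2.6]{D1}, so $V'$ is the unipotent radical of this group. Therefore:
\begin{itemize}
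\item a quotient $L/W$ with $W\subset V$ splits as a local system if and only if $V'\subset W$;
\item every morphism from $L$ to a semisimple local system kills $V'$.
\end{itemize}
By lemma \ref{normal}, $V'$ is stable under the Tannaka group. The orthogonal projector onto $V'$ is thus absolute and monodromy invariant, so (B) gives a decomposition of systems $V=V'\oplus V'^\perp$. Put $L'=L/V'^\perp$. Then $L$ is the fiber product of $L'$ and $L/V'$ over $\Q$, and the carrier of $L'$ is all of $V'$.

The next proposition says that $L'$ comes from a section of an abelian scheme. The point is that no constant term appears, even when $V'$ has a fixed part. The biextension we use is that of $Z$ with itself.

\begin{prop}\label{ab}
Assume that $V'$ has level one, and that $\psi$ is algebraic on the fiber over a $k$-generic complex point of $S$. After enlarging $k$, there are an abelian scheme $A\ra S$ and a section $P$ such that $L'$ is isomorphic to $L_A=L([P]-[0])$, as an extension of systems.
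\end{prop}

\begin{proof}
\emph{The abelian scheme.} Give $L'$ the lattice which is the image of $L_\Z$. The intermediate Jacobian of $V'$ is an abelian scheme $A$ over $S_\C$ \cite[4.4.3]{D1}, and $L'$ defines a holomorphic section $P$ of it. The graph of $P$ is the zero locus of an admissible normal function on $A$, namely the difference between the tautological one and the pull-back of $P$. So $P$ is algebraic by \cite{BP}. We obtain an isomorphism $p:L_A\ra L'$ of variations on $S_\C$. It remains to prove that $p$ is absolute.

\emph{Two biextensions.} By specialization and averaging over Galois conjugates, $\psi$ is induced by a correspondence defined over $k(S)$. Apply lemma \ref{biext} to $Z$ and to its image under this correspondence. We get a biextension $B$ and a pairing $\beta:B_{-1}\otimes L\ra\Q(1)$ which induces $\psi$ on $V\otimes V$. The restriction of $\psi$ to $V'$ is a rational multiple of a polarization of $A$, so it too is induced by a correspondence. This gives in the same way a biextension $B_A$ for $L_A$.

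Enlarge $k$ so that all these data are defined over $k$, on a common open subset $U$. We may also assume that $U$ has a rational point $s$ and that lemma \ref{classical}(i) applies to $U$. Let $\mathcal A$ be the Albanese system on $U$, with fibers $H_1(U,\{s\}\sqcup\{x\})$. It is an extension of $\Q$ by the constant system $H_1(U)$, on which a loop acts by translation by its homology class. Let $H$ and $G$ be the groups of lemma \ref{normal} for $B\oplus B_A\oplus\mathcal A$. The action on $\mathcal A_s$ identifies $H^1(U,\Q(1))$ with the space of homomorphisms from $H$ to the vector group $\Q(1)$. This identification is $G$-equivariant, where $G$ acts on $H$ by conjugation. From now on we work in the fibers at $s$; the constructions below commute with extension of scalars.

For $e\in L$ above $1$, choose a lift $\tilde e\in B$. For $\gamma\in H$, set
$$z_e(\gamma)=\gamma e-e,\qquad\theta_e(\gamma)=\beta(\gamma\tilde e-\tilde e,e).$$
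These do not depend on the lift. The invariance of $\beta$ gives, for $\gamma,\gamma'\in H$ and $v\in V$,
\begin{align}
\theta_e(\gamma\gamma')&=\theta_e(\gamma)+\theta_e(\gamma')+\psi(z_e(\gamma'),z_e(\gamma^{-1})),\label{f1}\\
\theta_{e+v}(\gamma)&=\theta_e(\gamma)+\psi(z_e(\gamma),v)+\psi(v,z_{e+v}(\gamma^{-1})).\label{f2}
\end{align}
Suppose that $v$ is $H$-invariant. We have $z_e(\gamma^{-1})=-\gamma^{-1}z_e(\gamma)$, and $\psi$ is \emph{alternating}. So the last two terms of (\ref{f2}) are equal, and
\begin{equation}\label{f3}
\theta_{e+v}(\gamma)=\theta_e(\gamma)+2\psi(z_e(\gamma),v).
\end{equation}
The same definitions for $B_A$ give functions $\theta^A$ satisfying (\ref{f1}) and (\ref{f2}).

\emph{Recovering the constant.} Let $D$ be the set of $H$-equivariant maps $f:L_A\ra L$ commuting with $\e$. Since $L/V'$ splits as a local system, $p$ lifts to an element of $D$. The difference of two elements of $D$ is a map to the semisimple module $V$. It kills the carrier of $L_A$, hence factors through $\e$. So $D$ is a torsor under $V^H$, and all its elements restrict to the same isometry from $H_1(A)$ onto $V'$. Let $D'$ be the analogous set of maps $L_A\ra L'$. It is the quotient of $D$ by $V^H\cap V'^\perp$.

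For $f\in D$, choose $a\in L_A$ above $1$ and put
$$\varphi(f)=\theta_{f(a)}-\theta^A_a.$$
The correction terms in (\ref{f1}) and (\ref{f2}) are the same for both biextensions. By (\ref{f1}), $\varphi(f)$ is a homomorphism, that is, an element of $H^1(U,\Q(1))$. By (\ref{f2}), it is independent of $a$. By (\ref{f3}), for $v\in V^H$,
$$\varphi(f+v\e)-\varphi(f)=2\psi(z_{f(a)}(\cdot),v).$$
The values of $z_{f(a)}$ span $V'$, so this difference vanishes exactly when $v\in V'^\perp$. Thus $\varphi$ induces an injection
$$D'\hookrightarrow H^1(U,\Q(1)).$$

The group $G$ normalizes $H$ and respects $\e$ and both pairings. So it acts on $D'$, and this injection is $G$-equivariant. The element $p\in D'$ is fixed by the Mumford-Tate group, hence $\varphi(p)$ is a Hodge class. By lemma \ref{classical}(i), $\varphi(p)$ is fixed by $G$. By injectivity, so is $p$. Principle (B), applied on $S$, concludes the proof.
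\end{proof}

\begin{proof}[Proof of theorem \ref{one}]
Let $K\supset k$ be a finitely generated field over which $T$ and the object $C=H^0(T,L)$ of section \ref{sec:crit} are defined. As shown there, $\e(C)=\Q$ because $\nu_Z$ vanishes on $T$. Let $t\in T(\C)$ be $K$-generic, and let $k_1$ be the algebraic closure of $k$ in $K$. Choose a smooth variety $S_1$ over $k_1$ with function field $K(t)$, together with a morphism $S_1\ra S$ induced by $t$. We view $t$ as a $k_1$-generic complex point of $S_1$. After a finite extension of $k_1$ and $K$, we may assume that $S_1$ has a rational point. Let $V'$ be the carrier of $L$ over $S_1$.

The group $\Aut(\C/K(t))$ preserves $C\otimes\Q_l\subset L_t\otimes\Q_l$, and it surjects onto the \'etale fundamental group of $S_1$. So $C$ is stable under the monodromy of $S_{1,\C}$. It follows that $L/H^0(T,V)$ splits as a local system over $S_{1,\C}$, and therefore
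$$V'_t\subset H^0(T,V).$$

We check that $V'$ has level one. Write $V=V_0\oplus V_0^\perp$, where $V_0=H^0(S_\C,V)$. The projection of $V'_t$ to $V_0^\perp$ embeds in $H^0(T,V)/V_0$, which has level one by assumption. Its projection to $V_0$ is the image of the morphism of mixed Hodge structures $H_1(S_{1,\C},\Q)\ra V_0$ given by $[\nu_Z]$, so it has level one as well.

Proposition \ref{ab} therefore applies over $S_1$. The extension $L'_t$ has a Hodge splitting, which by lemma \ref{classical}(ii) is absolute over some finitely generated field. In particular it is an $l$-adic splitting, and hence it is fixed by $\Aut(\C/K(t))$. So it is fixed by the monodromy of $S_{1,\C}$. Since the carrier of $L'$ is $V'$, this forces $V'=0$.

Thus $H^0(S_1,L)$ surjects onto $\Q$, and $L/H^0(S_1,L)$ is pure of weight $-1$. The integral Hodge splitting of $L_t$ must then lie in $H^0(S_1,L)$. It is therefore an integral Hodge splitting at every point of $S_1(\C)$. The closure of the image of $S_{1,\C}$ in $S_\C$ is irreducible, defined over $k_1$, contains $T$, and lies in the zero locus of $\nu_Z$. Since $T$ is a component of the zero locus, this closure is $T$.
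\end{proof}

\begin{thebibliography}{KOU}
\small
\bibitem[ACV]{ACV} J. Achter, S. Casalaina-Martin, C. Vial, Normal functions for algebraically trivial cycles are algebraic for arithmetic reasons, arXiv:1810.07404.
\bibitem[An]{An} Y. Andr\'e, Mumford-Tate groups of mixed Hodge structures and the theorem of the fixed part, Compositio Math. 82 (1992).
\bibitem[Bo]{Bo} J. Bouali, Complex vs \'etale Abel-Jacobi map for higher Chow groups and algebraicity of the zero locus of \'etale normal functions, arXiv:2211.15317.
\bibitem[BP]{BP} P. Brosnan, G. Pearlstein, On the algebraicity of the zero locus of an admissible normal function, Compositio Math. 149 (2013).
\bibitem[CDK]{CDK} E. Cattani, P. Deligne, A. Kaplan, On the locus of Hodge classes, J. Amer. Math. Soc. 8 (1995).
\bibitem[Ch]{Ch} F. Charles, On the zero locus of normal functions and the \'etale Abel-Jacobi map, Int. Math. Res. Not. (2010), arXiv:0902.1948.
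\bibitem[Chiu]{Chiu} K. C. T. Chiu, Ax-Schanuel for variations of mixed Hodge structures, preprint (2021).
\bibitem[D1]{D1} P. Deligne, Th\'eorie de Hodge II, Publ. Math. IH\'ES 40 (1971).
\bibitem[D2]{D2} P. Deligne, Les intersections compl\`etes de niveau de Hodge un, Invent. Math. 15 (1972).
\bibitem[D3]{D3} P. Deligne, La conjecture de Weil II, Publ. Math. IH\'ES 52 (1980).
\bibitem[D4]{D4} P. Deligne, Le groupe fondamental de la droite projective moins trois points, in \emph{Galois groups over $\Q$}, Springer (1989).
\bibitem[ES]{ES} S. Eterovi\'c, T. Scanlon, Likely intersections, preprint (2022).
\bibitem[GK]{GK} Z. Gao, B. Klingler, The Ax-Schanuel conjecture for variations of mixed Hodge structures, Math. Ann. 388 (2024).
\bibitem[Gr]{Gr} M. Green, The period map for hypersurface sections of high degree of an arbitrary variety, Compositio Math. 55 (1985).
\bibitem[Ha]{Ha} R. Hain, Biextensions and heights associated to curves of odd genus, Duke Math. J. 61 (1990).
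\bibitem[Ja]{Ja} U. Jannsen, \emph{Mixed motives and algebraic $K$-theory}, Lecture Notes in Math. 1400 (1990).
\bibitem[KP]{KP} M. Kerr, G. Pearlstein, An exponential history of functions with logarithmic growth, arXiv:0903.4903.
\bibitem[KT]{KT} M. Kerr, S. Tayou, On the torsion locus of the Ceresa normal function, arXiv:2406.19366.
\bibitem[KU]{KU} N. Khelifa, D. Urbanik, Existence and density of typical Hodge loci, preprint (2023).
\bibitem[Kl]{Kl} S. Kleiman, Algebraic cycles and the Weil conjectures, in \emph{Dix expos\'es sur la cohomologie des sch\'emas} (1968).
\bibitem[KOU]{KOU} B. Klingler, A. Otwinowska, D. Urbanik, On the fields of definition of Hodge loci, Ann. Sci. \'ENS 56 (2023).
\bibitem[Sa1]{Sa1} M. Saito, On the formalism of mixed sheaves, arXiv:math/0611597.
\bibitem[Sa2]{Sa2} M. Saito, Normal functions and spread of zero locus, arXiv:1304.3923.
\bibitem[Sc1]{Sc1} C. Schnell, Complex analytic N\'eron models for arbitrary families of intermediate Jacobians, Invent. Math. 188 (2012).
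\bibitem[Sc2]{Sc2} C. Schnell, Primitive cohomology and the tube mapping, Math. Z. 268 (2011).
\bibitem[Se]{Se} J.-P. Serre, \emph{Lectures on the Mordell-Weil theorem}, Vieweg (1989).
\bibitem[SZ]{SZ} J. Steenbrink, S. Zucker, Variation of mixed Hodge structure I, Invent. Math. 80 (1985).
\bibitem[Vo]{Vo} C. Voisin, The Griffiths group of a general Calabi-Yau threefold is not finitely generated, Duke Math. J. 102 (2000).
\end{thebibliography}

\end{document}
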